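\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\Arg}{Arg}
\allowdisplaybreaks

\begin{document}

\title[Negative zeros of multiple zeta functions]{Birkhoff factorization and the negative zeros of multiple zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiple zeta function with identical arguments, $\zeta_r(s)=\zeta(s,\dots,s)$, vanishes at the negative even integers. Matsumoto and Tanackov conjectured that it has exactly $r-1$ zeros in each interval $(-2n,-2n+2)$. This was proved by Matsumoto, Matsusaka and Tanackov for $n\geq 2$. We prove the full conjecture, including the remaining interval $(-2,0)$ in every depth $r$. After a regularization, the generating series of the $\zeta_r(s)$ solves a scalar Birkhoff factorization problem on two rays. Removing the regularization expresses $(-1)^r\zeta_r(s)$ as a positive amplitude times the sine of a phase, which is monotone wherever a nontrivial zero can occur. It follows further that all negative zeros are simple, that they lie in explicit intervals of length $1/r$, and that the nontrivial zeros in consecutive depths interlace. We also determine the sign of the renormalized multiple zeta value $\zeta(-m,\dots,-m)$ for every odd $m$ and every depth.
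\end{abstract}

\subjclass[2020]{11M32, 30E25, 30C15}
\keywords{multiple zeta function, real zero, Birkhoff factorization, renormalization, interlacing}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines, in every depth, the number and multiplicities of the negative real zeros of the multiple zeta function with identical arguments. In particular it completes the proof of the conjecture on inter-trivial zeros.

\subsection{Multiple zeta functions with identical arguments}

For $r\geq 1$ and $\mre s>1$, let
\begin{equation}\label{eq:def}
\zeta_r(s):=\sum_{0<m_1<\cdots<m_r}\frac{1}{(m_1\cdots m_r)^s},
\end{equation}
and put $\zeta_0:=1$. This is the $r$-th elementary symmetric function of $1^{-s},2^{-s},\dots$. Newton's identities therefore give
\begin{equation}\label{eq:newton}
\sum_{r\geq 0}\zeta_r(s)(-u)^r=\exp\Big(-\sum_{j\geq 1}\zeta(js)\frac{u^j}{j}\Big)
\end{equation}
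as formal power series in $u$. Thus $\zeta_r$ continues meromorphically to the plane and is holomorphic for $\mre s<1/r$. Eq.~\eqref{eq:newton} also shows that $\zeta_r$ vanishes at $-2,-4,\dots$; see \cite{AET,Ka} for the values at nonpositive integers. These are the \textbf{trivial zeros}. The other negative real zeros are called \textbf{inter-trivial}.

The Riemann zeta function $\zeta_1$ has no inter-trivial zeros. For higher depths, numerical experiments led Matsumoto and Tanackov to the following prediction.

\begin{conj}[\cite{MT}; see also \cite{MMT}]\label{conj}
For all $r\geq 2$ and $n\geq 1$, the function $\zeta_r$ has exactly $r-1$ zeros in the interval $(-2n,-2n+2)$.
\end{conj}

Matsumoto, Matsusaka and Tanackov \cite{MMT} proved this for $n\geq 2$. To our knowledge the case $n=1$ has remained open. Their paper also contains a separate conjecture on the zeros in $(0,1)$, which is not our subject. Three observations explain the interest of the first interval.

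\begin{enumerate}
\item Written as a polynomial in the $\zeta(js)$, the function $\zeta_r(s)$ contains the term $(-1)^{r-1}\zeta(rs)/r$. This term has the predicted number of zeros, and it dominates far to the left. Near the origin it does not: at $s=0$ its absolute value is $1/(2r)$, whereas $|\zeta_r(0)|\sim(\pi r)^{-1/2}$.
\item The numbers $(-1)^r\zeta_r(-1)$ are the coefficients of Stirling's series for the gamma function. So the behavior of $\zeta_r$ on $(-2,0)$ includes the sign pattern of these coefficients.
\item The values $\zeta_r(-m)$ are the diagonal values of the renormalized multiple zeta values of Guo and Zhang \cite{GZ} and of Manchon and Paycha \cite{MP}. The position of the zeros decides whether these rational numbers vanish.
\end{enumerate}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r\geq 2$. The zeros of $\zeta_r$ in $(-\infty,0]$ are all simple. They can be listed as $-\sigma_{r,1}>-\sigma_{r,2}>\cdots$, where
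\[
\sigma_{r,k}=\frac{2k}{r}\quad\text{if } r\mid k,
\qquad\qquad
\frac{2k}{r}<\sigma_{r,k}<\frac{2k+1}{r}\quad\text{if } r\nmid k .
\]
In particular, Conjecture~\ref{conj} holds.
\end{theorem}

\subsection{The approach of Birkhoff factorization}

For $s<0$ the sum in Eq.~\eqref{eq:def} diverges. So does the series in Eq.~\eqref{eq:newton}, unless $s$ is an even integer. We regularize that series by cutting off the Mellin integral for $\zeta(js)$. The result converges near $u=0$. As a function of $z$, a constant multiple of $1/u$, it extends holomorphically to the complement of two rays, and the quotient of its boundary values on each ray is explicit. It is thus the solution of a scalar Birkhoff factorization problem. Cauchy's theorem then gives a formula for its coefficients, in which the cut-off can be removed. With $s=-\sigma$ and $r\sigma>1$, the formula has the shape
\[
(-1)^r\zeta_r(-\sigma)=(\text{positive factor})\cdot\sin\Big(\frac{\pi r\sigma}{2}-\delta_r(\sigma)\Big).
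\]
The correction $\delta_r$ has three properties.

\begin{enumerate}
\item It lies in $(0,\pi/2)$. This produces the zeros and locates them.
\item Its derivative is less than $\pi r/2$ wherever an inter-trivial zero can occur. This gives uniqueness and simplicity.
\item It decreases with $r$. This gives interlacing.
\end{enumerate}

The argument treats all the intervals at once. It uses neither the case $n\geq2$ nor any numerical computation.

The solution of a scalar factorization problem by a Cauchy integral is classical \cite{Mu}. The role of Birkhoff factorization in renormalization is due to Connes and Kreimer \cite{CK}, although here the factorization is in the generating variable rather than in the regulator. For $\sigma=1$ our integral formula is equivalent to the representation of the Stirling coefficients by Boyd \cite{Bo}; see also Nemes \cite{Ne}. The single sign change argument of Section~\ref{sec:phase} is of the kind used in Markov's theorem on zeros of orthogonal polynomials \cite[\S 6.12]{Sz}.

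\subsection{Outline of the paper}

In Section~\ref{sec:series} we rewrite the generating series on the negative axis and introduce two kernels. In Section~\ref{sec:factor} we regularize the series, factorize it, and obtain the integral formula (Theorem~\ref{thm:integral}). Section~\ref{sec:phase} defines the phase and proves its monotonicity (Theorem~\ref{thm:mono}). Section~\ref{sec:zeros} contains the proof of Theorem~\ref{thm:main}, the interlacing property (Theorem~\ref{thm:interlace}) and the signs of the renormalized values (Corollary~\ref{cor:sign}).

\smallskip
\noindent\textbf{Convention.} Throughout, $\sigma>0$ and $\theta:=\pi\sigma/2$. If $\sigma\notin2\ZZ$, we write $\sigma=2p+\sigma_0$ with an integer $p\geq0$ and $0<\sigma_0<2$. Integrals without limits are over $\RR$, and $\Arg$ is the principal argument.

\section{The generating series on the negative axis}\label{sec:series}

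This section prepares the factorization. We first express the generating series through a single positive function. We then record the properties of two kernels.

\subsection{Mellin integrals}

For $t\in\RR$ and $y=e^t$, put
\[
\lambda(t):=-\log(1-e^{-y}),\qquad b(t):=-\lambda'(t)=\frac{y}{e^y-1}.
\]
The function $b$ decreases strictly from $1$ to $0$. Hence $-b'$ is a probability density, and
\begin{equation}\label{eq:lip}
0<\lambda(t+\tau)\leq\lambda(t)+|\tau|\quad\text{for all } t,\tau\in\RR .
\end{equation}
Define
\begin{equation}\label{eq:ac}
\begin{aligned}
a_r(\sigma)&:=(-1)^r(2\pi)^{r\sigma}\zeta_r(-\sigma),\\
c_j(\sigma)&:=\frac{\sigma}{\pi}\sin(j\theta)\int\lambda(t)e^{j\sigma t}\,dt .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:series}
As formal power series in $z^{-1}$,
\[
\sum_{r\geq0}a_rz^{-r}=\exp\Big(\sum_{j\geq1}c_jz^{-j}\Big).
\]
\end{lemma}

\begin{proof}
Let $x>0$. Expanding $\lambda=\sum_{m\geq1}e^{-my}/m$ gives
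\[
\int\lambda(t)e^{xt}dt=\Gamma(x)\zeta(x+1).
\]
The functional equation of the Riemann zeta function reads
\[
-(2\pi)^x\zeta(-x)=\frac{x}{\pi}\sin\Big(\frac{\pi x}{2}\Big)\Gamma(x)\zeta(x+1).
\]
So $c_j=-(2\pi)^{j\sigma}\zeta(-j\sigma)/j$. Now take $u=(2\pi)^\sigma/z$ in Eq.~\eqref{eq:newton}.
\end{proof}

This is enough to deal with the even integers and a short interval next to each.

\begin{lemma}\label{lem:easy}
Let $r\geq2$.
\begin{enumerate}
\item\label{it:zero} We have $\zeta_r(0)\neq0$, and the trivial zeros of $\zeta_r$ are simple.
\item\label{it:small} If $0<\sigma_0\leq2/r$, then $a_r(\sigma)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:zero} Since $\zeta(0)=-1/2$, Eq.~\eqref{eq:newton} gives $\zeta_r(0)=\binom{-1/2}{r}$. At a positive even integer every $c_j$ has a simple zero. By Lemma~\ref{lem:series}, $a_r-c_r$ is a linear combination of products of at least two of the $c_j$. So $a_r$ has a simple zero there.

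\eqref{it:small} We have $\sin(j\theta)=(-1)^{pj}\sin(j\pi\sigma_0/2)$. Thus $(-1)^{pj}c_j\geq0$ for $j\leq r$, with strict inequality for $j=1$. By Lemma~\ref{lem:series}, $(-1)^{pr}a_r$ is a polynomial with positive coefficients in these numbers. It contains the positive term $((-1)^pc_1)^r/r!$.
\end{proof}

\subsection{Two kernels}

For real $\beta\notin2\pi\ZZ$, define
\[
P_\beta(v):=\frac{\sin\beta}{\cosh v-\cos\beta},\qquad
K_\beta(v):=\log\frac{\cosh v-\cos\beta}{\cosh v-1},
\]
the latter for $v\neq0$. Both are $2\pi$-periodic in $\beta$, with $P_{-\beta}=-P_\beta$ and $K_{-\beta}=K_\beta$. Both decay exponentially as $|v|\to\infty$. They are tied to the Cauchy kernel by the elementary identity
\begin{equation}\label{eq:cauchy}
\frac{e^{v+i\beta}}{1-e^{v+i\beta}}
=-\frac12-\frac{\sinh v}{2(\cosh v-\cos\beta)}+\frac i2P_\beta(v).
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $0<\beta<2\pi$.
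\begin{enumerate}
\item\label{it:P} We have $P_\beta(v)=-2\,\partial_v\Arg(1-e^{v+i\beta})$ and $\int P_\beta=2(\pi-\beta)$. In particular $\int|P_\beta|<2\pi$.
\item\label{it:K} The function $K_\beta$ is positive and decreases in $|v|$, and $\int K_\beta=\beta(2\pi-\beta)$.
\item\label{it:delta} If $f$ is bounded and continuous, then $\int fP_\beta\to2\pi f(0)$ as $\beta\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:P} The number $1-e^{v+i\beta}$ never lies in $(-\infty,0]$. The formula for $P_\beta$ is the imaginary part of Eq.~\eqref{eq:cauchy}. The argument tends to $0$ as $v\to-\infty$ and to $\beta-\pi$ as $v\to+\infty$, which gives the integral. The last assertion holds because $P_\beta$ has constant sign.

\eqref{it:K} Write $K_\beta(v)=\log\big(1+\frac{1-\cos\beta}{\cosh v-1}\big)$ to obtain the first two assertions. Since $K_\beta(v)=\int_0^\beta P_\gamma(v)\,d\gamma$, the third follows from Item~\eqref{it:P} and Fubini's theorem.

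\eqref{it:delta} For small $\beta$ the kernel $P_\beta$ is positive and its integral tends to $2\pi$. Its integral outside any neighborhood of $0$ tends to zero, because $P_\beta(v)\leq\beta/(\cosh v-1)$.
\end{proof}

\section{Regularization and Birkhoff factorization}\label{sec:factor}

In this section we fix $\sigma\notin2\ZZ$ and derive an integral formula for $a_r(\sigma)$. It involves the two real functions
\begin{align}
M(t)=M(t,\sigma)&:=\frac{\sigma}{4\pi}\int\lambda(t+\tau)P_{\pi\sigma}(\sigma\tau)\,d\tau,\label{eq:M}\\
D(t)=D(t,\sigma)&:=\frac{1}{4\pi}\int b(t+\tau)K_{\pi\sigma}(\sigma\tau)\,d\tau,\label{eq:D}
\end{align}
neither of which depends on $r$, and the positive weight
\[
W_r(t):=e^{r\sigma t+M(t)}\sinh\frac{\lambda(t)}{2}.
\]

\begin{theorem}\label{thm:integral}
If $\sigma\notin2\ZZ$ and $r\sigma>1$, then $W_r$ is integrable and
\begin{equation}\label{eq:integral}
a_r(\sigma)=\frac{2\sigma}{\pi}\int W_r(t)\sin\big(r\theta-D(t)\big)\,dt .
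\end{equation}
\end{theorem}

The proof occupies the remainder of the section and has three steps.

\smallskip
\noindent\textbf{Step 1.} We regularize the generating series and compute its boundary values on two rays (Proposition~\ref{pp:boundary}).

\smallskip
\noindent\textbf{Step 2.} We prove the formula for the regularized coefficients (Proposition~\ref{pp:regular}).

\smallskip
\noindent\textbf{Step 3.} We remove the regularization.

\subsection{The regularized series}

For $R>0$, let $b_R$ be equal to $b$ on $[-R,R]$ and to zero elsewhere. Put
\[
\lambda_R(t):=\int_t^\infty b_R(t')\,dt'.
\]
The function $\lambda_R$ is nonnegative, bounded and Lipschitz. It vanishes for $t\geq R$, and it increases pointwise to $\lambda$ as $R\to\infty$.

Define $c_{j,R}$, $M_R$ and $D_R$ by replacing $\lambda,b$ with $\lambda_R,b_R$ in Eqs.~\eqref{eq:ac}, \eqref{eq:M} and~\eqref{eq:D}. Define $a_{r,R}$ by
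\[
\sum_{r\geq0}a_{r,R}z^{-r}=\exp\Big(\sum_{j\geq1}c_{j,R}z^{-j}\Big).
\]

Let $\omega:=e^{i\theta}$, which is not real, and set
\[
G(z):=\frac{\sigma}{2\pi i}\int\lambda_R(t')
\Big(\frac{\omega e^{\sigma t'}}{z-\omega e^{\sigma t'}}-\frac{\bar\omega e^{\sigma t'}}{z-\bar\omega e^{\sigma t'}}\Big)\,dt'.
\]
This function is holomorphic outside the two segments joining $0$ to $e^{\sigma R}\omega$ and to $e^{\sigma R}\bar\omega$. It satisfies $G(\bar z)=\overline{G(z)}$. Expanding the geometric series gives $G(z)=\sum_jc_{j,R}z^{-j}$ for $|z|>e^{\sigma R}$. Hence
\begin{equation}\label{eq:laurent}
e^{G(z)}=\sum_{r\geq0}a_{r,R}z^{-r}\qquad(|z|>e^{\sigma R}).
\end{equation}

\begin{prop}\label{pp:boundary}
The function $e^G$ is bounded on the complement of the rays through $\omega$ and $\bar\omega$. For every $t\in\RR$,
\[
G_\pm(t):=\lim_{\varepsilon\to0^+}G\big(e^{\sigma t+i(\theta\mp\varepsilon)}\big)
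=\pm\frac{\lambda_R(t)}{2}+M_R(t)-iD_R(t).
\]
In particular we have the Birkhoff factorization $e^{\lambda_R}=e^{G_+}(e^{G_-})^{-1}$ on the ray through $\omega$.
\end{prop}

\begin{proof}
Let $z=e^{\sigma t+i\alpha}$ with $\alpha\not\equiv\pm\theta\pmod{2\pi}$. Substitute $t'=t+\tau$ and put $v=\sigma\tau$. Apply Eq.~\eqref{eq:cauchy} with $\beta=\theta-\alpha$ and with $\beta=-\theta-\alpha$. The expression in parentheses in the definition of $G$ becomes
\[
\frac i2\big(P_{\theta+\alpha}+P_{\theta-\alpha}\big)(v)+\frac12\,\partial_v\big(K_{\theta+\alpha}-K_{\theta-\alpha}\big)(v).
\]
The difference $K_{\theta+\alpha}-K_{\theta-\alpha}$ extends smoothly to $v=0$ and tends to zero at infinity. Integrating the second summand by parts, we obtain
\begin{align*}
\mre G(z)&=\frac{\sigma}{4\pi}\int\lambda_R(t+\tau)\big(P_{\theta+\alpha}+P_{\theta-\alpha}\big)(\sigma\tau)\,d\tau,\\
\mim G(z)&=-\frac{1}{4\pi}\int b_R(t+\tau)\big(K_{\theta+\alpha}-K_{\theta-\alpha}\big)(\sigma\tau)\,d\tau .
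\end{align*}
Lemma~\ref{lem:kernel}\eqref{it:P} gives $|\mre G|\leq\sup\lambda_R$. So $e^G$ is bounded.

Now take $\alpha=\theta\mp\varepsilon$ and let $\varepsilon\to0^+$. Then $\theta+\alpha\to\pi\sigma\notin2\pi\ZZ$. By dominated convergence, the terms with index $\theta+\alpha$ tend to $M_R(t)$ and $-D_R(t)$ respectively. The term with $P_{\pm\varepsilon}$ tends to $\pm\lambda_R(t)/2$ by Lemma~\ref{lem:kernel}\eqref{it:delta}. The term with $K_{\pm\varepsilon}$ tends to zero by Lemma~\ref{lem:kernel}\eqref{it:K}.
\end{proof}

\begin{prop}\label{pp:regular}
For every $r\geq1$,
\[
a_{r,R}=\frac{2\sigma}{\pi}\int e^{r\sigma t+M_R(t)}\sinh\frac{\lambda_R(t)}2\,\sin\big(r\theta-D_R(t)\big)\,dt .
\]
\end{prop}

\begin{proof}
Fix $\rho>e^{\sigma R}$. By Eq.~\eqref{eq:laurent},
\[
a_{r,R}=\frac1{2\pi i}\oint_{|z|=\rho}z^{r-1}e^{G(z)}\,dz .
\]
The two rays divide the disc $|z|\leq\rho$ into two sectors. Narrow each sector by an angle $\varepsilon$ on both sides and apply Cauchy's theorem to it. The vertex causes no difficulty, since the integrand is bounded. For a sector $\alpha_1\leq\arg z\leq\alpha_2$, the integral over the arc equals the outward integral along the radius of argument $\alpha_2$, minus that along the radius of argument $\alpha_1$.

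Let $\varepsilon\to0^+$. By Proposition~\ref{pp:boundary} and bounded convergence, the two radii next to the ray through $\omega$ contribute
\[
\frac{\sigma\omega^r}{2\pi i}\int e^{r\sigma t}\big(e^{G_+}-e^{G_-}\big)\,dt
=\frac{\sigma}{\pi i}\int e^{r\sigma t+M_R}\sinh\frac{\lambda_R}{2}\;e^{i(r\theta-D_R)}\,dt .
\]
The integral may be taken over $\RR$ because the integrand vanishes for $t\geq R$. Since $G(\bar z)=\overline{G(z)}$, the other two radii contribute the complex conjugate. Adding the two contributions gives the formula.
\end{proof}

\subsection{Removal of the regularization}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
By Eq.~\eqref{eq:lip} and Lemma~\ref{lem:kernel}\eqref{it:P},
\[
|M_R(t)|\leq\frac{\lambda(t)}2+C,\qquad\text{where }
C:=\frac{\sigma}{4\pi}\int|\tau P_{\pi\sigma}(\sigma\tau)|\,d\tau .
\]
Moreover $2e^{\lambda/2}\sinh(\lambda/2)=e^\lambda-1=1/(e^{e^t}-1)$. Therefore
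\begin{equation}\label{eq:dom}
0\leq e^{r\sigma t+M_R(t)}\sinh\frac{\lambda_R(t)}2\leq\frac{e^C}{2}\cdot\frac{e^{r\sigma t}}{e^{e^t}-1}.
\end{equation}
The right-hand side is independent of $R$, and it is integrable because $r\sigma>1$.

As $R\to\infty$, dominated convergence gives $M_R\to M$ and $D_R\to D$ pointwise. In particular $W_r$ also satisfies the bound in Eq.~\eqref{eq:dom}. Monotone convergence gives $c_{j,R}\to c_j$, and hence $a_{r,R}\to a_r$ by Lemma~\ref{lem:series}. Passing to the limit in Proposition~\ref{pp:regular} proves Eq.~\eqref{eq:integral}.
\end{proof}

\section{The phase}\label{sec:phase}

We now write the integral in Eq.~\eqref{eq:integral} in polar form and study its argument. Throughout this section, $\sigma\notin2\ZZ$ and $r\sigma>1$.

\subsection{Definition of the phase}

The function $b$ decreases strictly from $1$ to $0$. By Lemma~\ref{lem:kernel}\eqref{it:K}, the function $D$ is therefore continuous in $t$ and decreases strictly from $d(\sigma)$ to $0$, where
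\begin{equation}\label{eq:d}
d(\sigma):=\frac1{4\pi\sigma}\int K_{\pi\sigma_0}
=\frac{\pi\sigma_0(2-\sigma_0)}{4\sigma}\leq\frac{\pi(2-\sigma_0)}4<\frac\pi2 .
\end{equation}
Consequently the number
\[
I_r(\sigma):=\int W_r(t)e^{-iD(t)}\,dt
\]
lies in the open convex sector $\{z\neq0:\,-d(\sigma)<\Arg z<0\}$.

\begin{defn}
Put $\delta_r(\sigma):=-\Arg I_r(\sigma)$. The \textbf{phase} in depth $r$ is
\[
\Psi_r(\sigma):=r\theta-\delta_r(\sigma).
\]
\end{defn}

Theorem~\ref{thm:integral} now reads
\begin{equation}\label{eq:polar}
a_r(\sigma)=\frac{2\sigma}{\pi}\,|I_r(\sigma)|\sin\Psi_r(\sigma),\qquad 0<\delta_r(\sigma)<d(\sigma)<\frac\pi2 .
\end{equation}
Both monotonicity properties of the phase rest on the next lemma.

\begin{lemma}\label{lem:cross}
Let $f:\RR\to\RR$ be strictly increasing, with $fW_r$ integrable. Then
\[
\int f(t)W_r(t)\sin\big(\delta_r-D(t)\big)\,dt>0 .
\]
\end{lemma}

\begin{proof}
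Since $e^{i\delta_r}I_r$ is real, we have $\int W_r\sin(\delta_r-D)\,dt=0$. There is a unique $t_0$ with $D(t_0)=\delta_r$. As $|\delta_r-D|<\pi/2$, the function $\sin(\delta_r-D(t))$ has the sign of $t-t_0$. Replacing $f$ by $f-f(t_0)$ leaves the integral unchanged and makes the integrand positive for $t\neq t_0$.
\end{proof}

\begin{coro}\label{cor:depth}
We have $\delta_{r+1}(\sigma)<\delta_r(\sigma)$.
\end{coro}

\begin{proof}
Take $f(t)=e^{\sigma t}$, so that $fW_r=W_{r+1}$. The integral in Lemma~\ref{lem:cross} is then $|I_{r+1}|\sin(\delta_r-\delta_{r+1})$, and $|\delta_r-\delta_{r+1}|<\pi/2$.
\end{proof}

\subsection{Dependence on the argument}

\begin{lemma}\label{lem:deriv}
For all $t\in\RR$,
\[
\partial_\sigma D(t,\sigma)\leq\frac{\pi}{2\sigma}
\qquad\text{and}\qquad
\partial_t\partial_\sigma M(t,\sigma)\geq-\frac1{2|\sin\theta|}.
\]
\end{lemma}

\begin{proof}
The $\sigma$-derivatives of the kernels in Eqs.~\eqref{eq:M} and~\eqref{eq:D} are bounded and decay exponentially in $\tau$, locally uniformly in $\sigma$. For the second kernel this uses that $vK_\beta'(v)$ is bounded near $v=0$. So we may differentiate under the integral sign. We have
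\[
\partial_\sigma\big(K_{\pi\sigma}(\sigma\tau)\big)=\tau K'_{\pi\sigma}(\sigma\tau)+\pi P_{\pi\sigma}(\sigma\tau).
\]
The first summand is nonpositive by Lemma~\ref{lem:kernel}\eqref{it:K}. Since $0<b<1$, it follows that
\[
\partial_\sigma D\leq\frac14\int|P_{\pi\sigma}(\sigma\tau)|\,d\tau\leq\frac{\pi}{2\sigma}.
\]

For the second inequality, put
\[
Q(\tau,\sigma):=-\frac1{2\pi}\Arg\big(1-e^{\sigma(\tau+i\pi)}\big).
\]
This function is bounded and tends to $0$ as $\tau\to-\infty$. By Lemma~\ref{lem:kernel}\eqref{it:P}, it satisfies $\partial_\tau Q=\frac{\sigma}{4\pi}P_{\pi\sigma}(\sigma\tau)$. Integration by parts gives
\begin{equation}\label{eq:Mt}
\partial_tM=-\int b(t+\tau)\,\partial_\tau Q\,d\tau=\int b'(t+\tau)\,Q(\tau,\sigma)\,d\tau .
\end{equation}
With $v=\sigma\tau$ and $\beta=\pi\sigma=2\theta$, Eq.~\eqref{eq:cauchy} yields
\[
\partial_\sigma Q=\frac1{2\pi}\mim\Big((\tau+i\pi)\frac{e^{v+i\beta}}{1-e^{v+i\beta}}\Big)
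=-\frac14+\frac{v\beta^{-1}\sin\beta-\sinh v}{4(\cosh v-\cos\beta)} .
\]
Here $|v\beta^{-1}\sin\beta|\leq|v|\leq|\sinh v|$. Writing $S=|\sinh(v/2)|$, we obtain
\[
\Big|\partial_\sigma Q+\frac14\Big|\leq\frac{|\sinh v|}{2(\cosh v-\cos\beta)}
=\frac{S\sqrt{1+S^2}}{2(S^2+\sin^2\theta)}\leq\frac1{2|\sin\theta|}.
\]
The last step is the inequality $S^2(1+S^2)\sin^2\theta\leq(S^2+\sin^2\theta)^2$, which is clear on expanding. Now differentiate Eq.~\eqref{eq:Mt} in $\sigma$ and recall that $-b'$ is a probability density.
\end{proof}

\begin{theorem}\label{thm:mono}
The phase $\Psi_r$ is continuously differentiable on $(1/r,\infty)\setminus2\ZZ$. At every point of this set with $r|\sin\theta|\geq1$, we have
\[
\Psi_r'(\sigma)>\frac\pi2\Big(r-\frac1\sigma\Big)>0 .
\]
\end{theorem}

\begin{proof}
Locally uniformly in $\sigma$, we have $\partial_\sigma D=O(1)$ and, by Eq.~\eqref{eq:lip}, $\partial_\sigma M=O(1+|t|)$. The constant $C$ in Eq.~\eqref{eq:dom} is locally bounded in $\sigma$. Hence $I_r$ is continuously differentiable, with
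\[
I_r'=\int W_r\,\big(rt+\partial_\sigma M-i\,\partial_\sigma D\big)e^{-iD}\,dt .
\]
Since $-\delta_r'=\mim(I_r'/I_r)$ and $I_r=|I_r|e^{-i\delta_r}$, we obtain
\[
-|I_r|\,\delta_r'=\int(rt+\partial_\sigma M)\,W_r\sin(\delta_r-D)\,dt-\int(\partial_\sigma D)\,W_r\cos(\delta_r-D)\,dt .
\]

Suppose that $r|\sin\theta|\geq1$. By Lemma~\ref{lem:deriv}, the $t$-derivative of $rt+\partial_\sigma M$ is at least $r/2$. So the first integral is positive by Lemma~\ref{lem:cross}. The function $W_r\cos(\delta_r-D)$ is positive and has integral $|I_r|$. So the second integral is at most $\pi|I_r|/(2\sigma)$, again by Lemma~\ref{lem:deriv}. Therefore $\delta_r'<\pi/(2\sigma)$, and the assertion follows from $\Psi_r'=\pi r/2-\delta_r'$.
\end{proof}

\section{Properties of the negative zeros}\label{sec:zeros}

We first count the zeros. We then compare consecutive depths, and finish with the values at negative integers.

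\subsection{The number and position of the zeros}

For $r\geq2$ and $p\geq0$, put
\[
J_{r,p}:=\Big[\,2p+\frac2r,\ 2p+2-\frac1r\,\Big].
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:easy}\eqref{it:zero}, it remains to find the zeros of $a_r$ in each interval $(2p,2p+2)$. There is none to the left of $J_{r,p}$, by Lemma~\ref{lem:easy}\eqref{it:small}. To the right of $J_{r,p}$ we have
\[
(p+1)r\pi-\frac\pi2<r\theta<(p+1)r\pi .
\]
By Eq.~\eqref{eq:polar}, $\Psi_r$ then lies strictly between $(p+1)r\pi-\pi$ and $(p+1)r\pi$. So there is no zero there either.

On $J_{r,p}$ we have $r\sigma\geq2$, and the distance from $\theta$ to $\pi\ZZ$ is at least $\pi/(2r)$. Hence
\[
|\sin\theta|\geq\sin\frac{\pi}{2r}\geq\frac1r .
\]
By Theorem~\ref{thm:mono}, $\Psi_r'>0$ on $J_{r,p}$. For $pr<k<(p+1)r$, the points $2k/r$ and $(2k+1)/r$ belong to $J_{r,p}$, and Eq.~\eqref{eq:polar} gives
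\[
k\pi-\frac\pi2<\Psi_r\Big(\frac{2k}r\Big)<k\pi<\Psi_r\Big(\frac{2k+1}r\Big)<k\pi+\frac\pi2 .
\]
The first and the last of these points are the endpoints of $J_{r,p}$. So the multiples of $\pi$ attained by $\Psi_r$ on $J_{r,p}$ are exactly the numbers $k\pi$ with $pr<k<(p+1)r$. Each is attained once, at a point $\sigma_{r,k}\in(2k/r,(2k+1)/r)$.

By Eq.~\eqref{eq:polar}, these $r-1$ points are the zeros of $a_r$ in $(2p,2p+2)$. At $\sigma=\sigma_{r,k}$ we have
\[
a_r'=(-1)^k\,\frac{2\sigma}{\pi}\,|I_r|\,\Psi_r'\neq0 ,
\]
so they are simple.
\end{proof}

The bound $\delta_r<d(\sigma)$ locates the zeros more precisely.

\begin{coro}\label{cor:position}
If $r\nmid k$, then $0<\sigma_{r,k}-2k/r<1/(4k)$. In the first interval we also have
\[
\frac{2k}{r}<\sigma_{r,k}<\frac{4k+2}{2r+1}\qquad(1\leq k\leq r-1).
\]
\end{coro}

\begin{proof}
At $\sigma=\sigma_{r,k}$, the equation $\Psi_r=k\pi$ and Eq.~\eqref{eq:d} give
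\[
r\sigma-2k=\frac{2\delta_r}{\pi}<\frac{\sigma_0(2-\sigma_0)}{2\sigma}.
\]
The right-hand side is at most $1/(2\sigma)$, which is less than $r/(4k)$. This proves the first bound. If $k<r$, then $\sigma_0=\sigma$ and the right-hand side equals $1-\sigma/2$. This proves the second.
\end{proof}

\begin{exam}
Since $2\zeta_2(s)=\zeta(s)^2-\zeta(2s)$, the equation $\zeta(s)^2=\zeta(2s)$ has exactly one solution in $(-2,0)$, and it lies in $(-6/5,-1)$. The two zeros of $\zeta_3$ in $(-2,0)$ lie in $(-6/7,-2/3)$ and $(-10/7,-4/3)$.
\end{exam}

\subsection{Interlacing}

\begin{theorem}\label{thm:interlace}
Let $r\geq2$ and $n\geq1$. Let $x_1>\cdots>x_{r-1}$ be the zeros of $\zeta_r$ in $(-2n,-2n+2)$, and let $y_1>\cdots>y_r$ be those of $\zeta_{r+1}$. Then
\[
y_1>x_1>y_2>\cdots>x_{r-1}>y_r .
\]
\end{theorem}

\begin{proof}
Put $p=n-1$. By the proof of Theorem~\ref{thm:main},
\[
\Psi_r(-x_i)=(pr+i)\pi,\qquad\Psi_{r+1}(-y_i)=(p(r+1)+i)\pi .
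\]
On $J_{r,p}$ we have
\[
\Psi_{r+1}-\Psi_r-p\pi=\frac{\pi\sigma_0}{2}+\delta_r-\delta_{r+1}.
\]
This is positive by Corollary~\ref{cor:depth}. By Eq.~\eqref{eq:d} it is less than $\pi\sigma_0/2+\pi(2-\sigma_0)/4$, which is less than $\pi$. Evaluating at $-x_i$, we find
\[
\Psi_{r+1}(-y_i)<\Psi_{r+1}(-x_i)<\Psi_{r+1}(-y_{i+1}).
\]
All three points lie in $J_{r+1,p}\supseteq J_{r,p}$, where $\Psi_{r+1}$ is strictly increasing. Hence $y_i>x_i>y_{i+1}$.
\end{proof}

\subsection{Signs of renormalized multiple zeta values}

Newton's identities hold in every quasi-shuffle algebra over $\mathbb{Q}$ \cite{HI}. Consider any extension of multiple zeta values to negative indices that satisfies the quasi-shuffle relations and agrees with the Riemann zeta function in depth one, such as those of \cite{GZ,MP}. By Eq.~\eqref{eq:newton}, its value at $(-m,\dots,-m)$ in depth $r$ is $\zeta_r(-m)$. This is zero for even $m>0$. For odd $m$ we have the following.

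\begin{coro}\label{cor:sign}
For every odd $m\geq1$ and every $r\geq1$, the number $\zeta_r(-m)$ is nonzero, and its sign is $(-1)^{r+\lfloor(rm-1)/2\rfloor}$.
\end{coro}

\begin{proof}
For $r=m=1$ this is the value $\zeta(-1)=-1/12$. Otherwise $rm>1$, and Eq.~\eqref{eq:polar} gives
\[
(rm-1)\frac\pi2<\Psi_r(m)<rm\,\frac\pi2 .
\]
So $a_r(m)$ has the sign $(-1)^{\lfloor(rm-1)/2\rfloor}$, and the assertion follows from Eq.~\eqref{eq:ac}.
\end{proof}

\begin{exam}
For $m=1$, the series in Eq.~\eqref{eq:newton} is Stirling's series
\[
1+\frac{u}{12}+\frac{u^2}{288}-\frac{139\,u^3}{51840}-\frac{571\,u^4}{2488320}+\cdots .
\]
Corollary~\ref{cor:sign} recovers the known fact that its coefficients after the first change sign in pairs (see \cite{Bo,Ne}).
\end{exam}

\end{document}
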